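# Global Stochastic Source Seeking with Velocity Regulation: General Signal Fields and Large Bias Velocities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Song, You and Krstic proposed a stochastic extremum seeking law that tunes both velocities of a unicycle. They proved local convergence for elliptical quadratic fields and a small bias forward velocity $V_c$, on a growing but unspecified time horizon. We show that the same law, with fixed gains and a suitably initialized filter, works from every initial pose, for non-quadratic fields, and for arbitrarily large $V_c$. The vehicle enters an explicit disc around the source and stays there for an exponentially long time. The order of this time, the leading term of the lower limit on $V_c$, and the leading term of the radius for $V_c\ge0$ are optimal. For large $V_c$ and sufficient steering gain, the typical mean-square distance to the source is of exact order $V_c$. For elliptical fields we find the exact threshold on $V_c$ under an explicit gain condition, and for circular fields we determine the global behavior for all gains.

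## 1 Introduction

In *source seeking*, a vehicle must find the maximum of an unknown scalar field from readings taken along its own path. The problem is harder when the vehicle is nonholonomic and does not know its position. *Extremum seeking* (ES) [2] suits this setting because it needs no model of the field. It has been used to tune the forward velocity of a unicycle [3], the angular velocity [4], and both [5]. Liu and Krstic replaced periodic probing by colored noise [6] and treated a unicycle with constant speed [7].

Our starting point is the work of Lin, Song, You and Krstic [1], who tuned both velocities by stochastic ES. Their main theorem concerns a quadratic field with elliptical level sets, a bias velocity $V_c$ in a bounded interval, and an initial state close to an equilibrium of the average system. It gives exponential convergence up to a time $T(\varepsilon)$ that tends to infinity at an unspecified rate, where $\varepsilon$ is the correlation time of the noise. Large bias in elliptical fields, distant initial poses and non-quadratic fields are examined there only by simulation.

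We keep the control law of [1] and prove the following.

- For a class of fields that contains all strongly concave fields with bounded Hessian, the vehicle approaches the source from every pose, with no upper limit on $V_c$ (Theorem 1). The horizon is $e^{\kappa/\varepsilon}$ and the failure probability is $O(e^{-\kappa/\varepsilon})$. For $V_c\neq0$ this order of the horizon is optimal (Proposition 1).
- For large $V_c$ and sufficient steering gain, the typical root-mean-square distance to the source has order $\sqrt{V_c}$, whatever the shape of the level sets (Theorem 2).
- For elliptical fields we give a necessary and a sufficient condition on $V_c$ for global seeking. They coincide under an explicit gain condition. Some restriction on the initial filter state is unavoidable (Theorem 3).
- The local conclusions of [1] hold from almost every admissible initial state in three cases: small sensor offset and bias (Theorem 4), circular fields (Theorem 5), and nearly circular fields (Corollary 2).

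Here "global" means that the gains and the final radius do not depend on the initial pose. As usual in averaging, the admissible $\varepsilon$ depends on a compact set of initial states.

Nonlocal results are known for other controllers, mostly based on deterministic probing of large amplitude [8, 9, 10]. The closest is due to Yang, Dong and Zhou [10], who excite both velocity channels. They obtain semi-global practical convergence for general fields when the nominal speed is zero. With a positive speed offset, their stability theorem is local and assumes a radial field. A transition between resting and orbiting also occurs in a filter-free model of active particles [11].

Several of our tools are classical. Exponential time scales in averaging go back to Freidlin and Wentzell [12], and we iterate finite-time estimates as in [13]. The volume argument in Theorem 2 is in the spirit of [14, 15], and our logarithmic Lyapunov functions are of Volterra type.

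Section 2 states the problem and the control law. Section 3 derives the average system and treats general, elliptical and circular level sets in turn. Section 4 concludes, and two proofs are placed in the appendices.

## 2 Problem Description and Control Scheme

### 2.1 Problem Description

Place the source at the origin and write $u(\theta)=(\cos\theta,\sin\theta)$. The vehicle center $p\in\mathbb R^2$, the heading $\theta$ and the sensor reading $J$ satisfy

$$\dot p=v\,u(\theta),\qquad \dot\theta=\psi,\qquad J=f(p+Ru(\theta)),\tag{1}$$

where $R>0$ is the sensor offset. Only $J$ is measured.

**Assumption 1.** The field $f$ is $C^2$, $f^*=f(0)$, and there are constants $0<\mu\le L$ such that, for all $r\in\mathbb R^2$,

$$\|\nabla^2f(r)\|\le L,\qquad \frac\mu2|r|^2\le f^*-f(r)\le\frac1{2\mu}|\nabla f(r)|^2.\tag{2}$$

Neither symmetry nor concavity is required. Corollary 1 covers fields that violate (2).

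### 2.2 Control Scheme

The control law of [1] is

$$v=V_c+b\xi,\qquad \psi=a\dot\eta+c\xi\sin\eta,\qquad \xi=J-\hat J,\qquad \dot{\hat J}=h\xi.\tag{3}$$

Here $\hat J$ is the state of the washout filter and $\eta(t)=\chi(t/\varepsilon)$, where $d\chi=-\chi\,dt+g\,dW$, the value $\chi(0)$ is fixed, and $W$ is a standard Brownian motion. The parameters $a,g,b,c,h$ are positive. With $\vartheta=\theta-a\eta \pmod{2\pi}$, the state $X=(p,\vartheta,\hat J)$ obeys

$$\dot p=(V_c+b\xi)\,u(\vartheta+a\eta),\qquad \dot\vartheta=c\xi\sin\eta,\qquad \dot{\hat J}=h\xi.\tag{4}$$

We abbreviate (4) as $\dot X=\mathcal F(X,\eta)$ and call $(p,\vartheta)$ the pose.

A statement holds *on an exponential horizon* if there are constants $C,\kappa>0$ and a random variable $\varepsilon_*$ with

$$\mathbb P(\varepsilon_*\le\varepsilon)\le Ce^{-\kappa/\varepsilon}\qquad(\varepsilon>0),$$

such that the statement is true for all $\varepsilon<\varepsilon_*$ and $0\le t\le e^{\kappa/\varepsilon}$. This implies both modes of convergence used in [1]. The first time of failure tends to infinity almost surely as $\varepsilon\to0$, and the probability of failure before $e^{\kappa/\varepsilon}$ tends to zero.

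**Definition 1.** Let $\mathcal D$ be a set of initial states.

(i) $\mathcal D$ is *captured with radius $\rho$* if, for each compact $K\subset\mathcal D$, there are $C_0,t_0$ such that on an exponential horizon

$$|p(t)|\le\rho+C_0\mathbf 1_{\{t<t_0\}}\qquad\text{for all }X(0)\in K.$$

(ii) The vehicle *settles at distance $r$ on $\mathcal D$* if there is $\gamma_0>0$ with the following property. For each compact $K\subset\mathcal D$ there is $C_0$ such that, for each $\delta>0$, on an exponential horizon

$$\big||p(t)|-r\big|\le C_0e^{-\gamma_0t}+\delta\qquad\text{for all }X(0)\in K.$$

## 3 Stability Analysis

### 3.1 Average System

Let $\mathsf E$ denote the mean over the invariant law $\eta\sim\mathrm N(0,g^2/2)$, with the state frozen. Put

$$m_i=\mathsf E\cos^i(a\eta),\qquad\sigma=m_2-m_1^2,\qquad I_2=\mathsf E[\sin(a\eta)\sin\eta].$$

Then $m_1=e^{-a^2g^2/4}$ and $m_2=(1+m_1^4)/2$, so $0<\sigma<1-m_2$. Also $I_2=\frac12(e^{-(a-1)^2g^2/4}-e^{-(a+1)^2g^2/4})>0$. We use the constants

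$$\begin{gathered}V=m_1V_c,\qquad\beta=bm_1,\qquad k=cRI_2,\qquad\beta_0=bR(1-m_2),\\ \beta_1=bR\sigma,\qquad\beta_2=\beta_0+kRm_1,\qquad y_0=h\beta_1/\beta,\\ d=\frac{2LR}{\min\{m_1,\sigma,I_2\}},\qquad d_1=d\sqrt{\beta_2/\beta_1},\qquad\omega=4\beta_1d_1.\end{gathered}\tag{5}$$

Note that $\beta_2>\beta_1$. Define the following functions of the pose:

$$\begin{gathered}F=\mathsf EJ,\qquad\Phi=\mathsf E[J\cos a\eta],\qquad N=\mathsf E[J\sin a\eta],\qquad T=\mathsf E[J\sin\eta],\\ G=\nabla_pF,\qquad A=(\Phi-m_1F)/(R\sigma).\end{gathered}$$

From now on $u=u(\vartheta)$ and $n=u(\vartheta+\pi/2)$. Subscripts $u,n$ denote components in this frame or, for scalar functions, derivatives with respect to $p$ in these directions. Set

$$z=F-\hat J,\qquad w=V+\beta z,\qquad y=w+\beta_1A=V-\beta\hat J+b\Phi.$$

The average system $\dot X=\bar{\mathcal F}(X):=\mathsf E\mathcal F(X,\eta)$ is

$$\dot p=yu+bNn,\qquad\dot\vartheta=cT,\qquad\dot{\hat J}=hz.\tag{6}$$

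Unless stated otherwise, dots below denote derivatives along (6). In particular, $\dot w=h(V-w)+\beta\dot F$.

**Lemma 1.** *If $\|\nabla^2f\|\le L$ on the disc of radius $R$ about $p$, then*

$$\dot F\ge wG_u+\beta_1\big(|G|^2-\sqrt5\,d_1|G|-2d_1^2\big),\tag{7}$$

*and $\operatorname{div}\bar{\mathcal F}+(k-\beta)G_u$ is bounded by a constant independent of $X$ and $V_c$. Under Assumption 1, moreover,*

$$\frac\mu2(|p|-R)^2\le f^*-F\le\frac{|G|^2+L^2R^2}{2\mu}.\tag{8}$$

*Proof.* Replacing $f$ by its first-order Taylor polynomial at $p$ changes $J$ by at most $LR^2/2$, and the gradient at the sensor by at most $LR$. Also $|G-\nabla f(p)|\le LR$. Since the law of $\eta$ is symmetric, it follows that

- $A$, $\Phi_u/m_1$ and $-T_\vartheta/(RI_2)$ lie within $d$ of $G_u$;
- $N/(R(1-m_2))$, $T/(RI_2)$ and $F_\vartheta/(Rm_1)$ lie within $d$ of $G_n$;
- $|N_n|\le LR$.

The divergence equals $b\Phi_u+bN_n+cT_\vartheta-h$, which gives the claim about it. Next,

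$$\dot F=wG_u+\beta_1G_uA+bG_nN+cF_\vartheta T.$$

A product of two numbers within $d$ of $G_n$ is at least $(|G_n|-d)^2-2d^2$. Hence the last two terms sum to at least $\beta_1(|G_n|-d)^2-2\beta_2d^2$. Together with $G_uA\ge G_u^2-d|G_u|$ and $|G_u|+2|G_n|\le\sqrt5|G|$, this proves (7).

To obtain (8), average (2) over the sensor position. The total variance of the gradient at the sensor is at most $L^2R^2$. ∎

Let $\bar X$ be the solution of (6) with $\bar X(0)=X(0)$. Let $\mathcal U$ be open and forward invariant for (6). A compact set $\mathcal A\subset\mathcal U$ *attracts* $\mathcal U$ if $\operatorname{dist}(\bar X(t),\mathcal A)\to0$ uniformly on compact subsets of $\mathcal U$.

**Lemma 2.** *Let $f$ be $C^2$ and let $X$ solve (4).*

*(a) Almost surely, $X\to\bar X$ as $\varepsilon\to0$, uniformly on each compact interval on which $\bar X$ exists.*

*(b) Suppose that $\mathcal A$ attracts $\mathcal U$. Fix a compact $K\subset\mathcal U$, a number $\delta>0$, and finitely many functions $\phi(X,\eta)$ that are bounded and Lipschitz on $K'\times\mathbb R$ for every compact $K'\subset\mathcal U$. Then, on an exponential horizon and for all $X(0)\in K$, the state stays in a fixed compact subset of $\mathcal U$, and*

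$$\operatorname{dist}(X(t),\mathcal A)\le\operatorname{dist}(\bar X(t),\mathcal A)+\delta,\qquad\Big|\int_0^t\big(\phi(X,\eta)-(\mathsf E\phi)(X)\big)\,dt'\Big|\le\delta(1+t).$$

*Proof.* See Appendix A. ∎

### 3.2 Stability for General Level Sets

Let $\mathcal D_0=\{X:\hat J\le F\}$. This set places no restriction on the pose. The vehicle can ensure $X(0)\in\mathcal D_0$ without knowing the field: it turns once on the spot and sets $\hat J(0)$ to the smallest reading.

**Theorem 1.** *Let Assumption 1 hold, and let $a,g,b,c,h,R>0$ be arbitrary. Suppose that*

$$V\ge\begin{cases}\omega-y_0,&\omega\le2y_0,\\ \omega^2/(4y_0),&\omega>2y_0.\end{cases}\tag{9}$$

*Then $\mathcal D_0$ is captured with radius*

$$\rho=\frac{\max\{V,-2V\}+3\omega}{\mu\beta_1}.\tag{10}$$

*Proof.* The right side of (9) is $\min_{s\ge0}\{(s+\omega)^2/(4y_0)-s\}$. So there is a least $s\ge0$ with

$$4y_0(V+s)\ge(s+\omega)^2.$$

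In particular $V>-s$. If $s>0$, then equality holds and $s+\omega\le2y_0$. In that case $s+\omega\le\omega-V+(s+\omega)/2$, that is, $s+\omega\le2(\omega-V)$. In all cases,

$$\Gamma:=\frac{\max\{s,V\}+\omega}{\beta_1}\le\frac{\max\{V,-2V\}+2\omega}{\beta_1}.$$

We draw two conclusions from (7). First, if $|G|\ge|w|/\beta_1+4d_1$, then $\dot F>0$. Hence

$$-s\le w\le V\ \text{ and }\ |G|\ge\Gamma\quad\Longrightarrow\quad\dot F>0.\tag{11}$$

Second, minimizing (7) over $G$ gives

$$\dot F\ge-\frac{(|w|+\sqrt5\beta_1d_1)^2}{4\beta_1}-2\beta_1d_1^2>-\frac{(|w|+\omega)^2}{4\beta_1}.$$

Since $\beta/\beta_1=h/y_0$, at $w=-s$ we obtain

$$\dot w>h\big[V+s-(s+\omega)^2/(4y_0)\big]\ge0.$$

*An invariant region.* Let $K\subset\mathcal D_0$ be compact. By (8), we can choose $f_-<\min_K\hat J$ so low that $F=f_-$ implies $|G|\ge\Gamma$. Put

$$\mathcal U=\{w>-s,\ F>f_-,\ \hat J>f_-\}\supset K,$$

and let $\mathcal K$ be defined by the corresponding non-strict inequalities. The set $\mathcal K$ is compact, because $F\ge f_-$ bounds $p$ and $w\ge-s$ bounds $\hat J$ from above.

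At points of $\mathcal K$ with $w=-s$ we have $\dot w>0$. At points of $\mathcal K$ with $F=f_-$ we have $z\le0$, so $\dot F>0$ by (11). As long as $F>f_-$, the equation $\dot{\hat J}=h(F-\hat J)$ keeps $\hat J>f_-$ at positive times. Thus the flow $\varphi_t$ of (6) maps $\mathcal K$ into $\mathcal U$ for all $t>0$. Consequently $\mathcal A=\bigcap_{t\ge0}\varphi_t(\mathcal K)$ is a compact invariant set that attracts $\mathcal U$.

*The size of $\mathcal A$.* Consider a point where $F$ attains its minimum over $\mathcal A$. The trajectory through it remains in $\mathcal A$ for all real times. Hence $\dot F=0$ there, and

$$\hat J(0)=\int_{-\infty}^0he^{ht}F(t)\,dt\ge F(0).$$

So $-s\le w\le V$ at this point, and (11) forces $|G|<\Gamma$. By (8), every point of $\mathcal A$ therefore satisfies $\mu^2(|p|-R)^2<\Gamma^2+L^2R^2$. Using $\mu\le L$ and $2LR<\omega/\beta_1$, we get

$$|p|<(\Gamma+2LR)/\mu<\rho\qquad\text{on }\mathcal A.$$

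Lemma 2(b) completes the proof. ∎

Condition (9) is only a lower bound on $V_c$. For fixed gains and small $R$ we have $\omega=O(R^2)$, so it reads $V_c\ge-hR\sigma/m_1^2+O(R^2)$. For $V_c\ge0$ the radius is $m_1V_c/(\mu bR\sigma)+O(R)$. Section 3.3 shows that neither leading term can be improved.

The proof uses the field only near one superlevel set. This gives a result that covers Gaussian fields and the Rosenbrock field simulated in [1].

**Corollary 1.** *Let $f$ be any $C^2$ field. Suppose that $S=\{f\ge f_0\}$ is compact and that the source is its only critical point. Fix $a,g,b,c,h$, a level $f_1\in(f_0,f^*)$ and a radius $\rho>0$. There is $\varsigma>0$ such that, if $R\le\varsigma$ and $|V_c|\le\varsigma R$, the set $\{f_1\le\hat J\le F\}$ is captured with radius $\rho$.*

*Proof.* Take $f_-=(f_0+f_1)/2$, and let $L$ bound the Hessian on the unit neighborhood of $S$. If $F\ge f_-$, then $p$ is within $R$ of $S$, so (7) applies for $R\le1/2$. For small $\varsigma$, condition (9) holds and $\Gamma=O(\varsigma)$. Also $F\to f$ and $G\to\nabla f$ uniformly near $S$ as $\varsigma\to0$.

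Hence the positions with $F\ge f_-$ and $|G|<\Gamma$ shrink to the source. In particular, $F=f_-$ implies $|G|\ge\Gamma$. The preceding proof yields an attracting set with $\min_{\mathcal A}F\to f^*$. Since the source is the only maximizer, $\max_{\mathcal A}|p|\to0$. Apply Lemma 2(b). ∎

The horizon cannot be made infinite, or even superexponential.

**Proposition 1.** *Let $f$ be $C^2$ and $V_c\ne0$. For every initial state and every $M>0$ there is $\kappa'$ such that, almost surely for all small $\varepsilon$, the vehicle leaves the disc $|p|\le M$ before time $e^{\kappa'/\varepsilon}$.*

*Proof.* While $|p|\le M$, we have $|\hat J|,|\xi|\le M'$ for a constant $M'$. By (3),

$$\int_t^{t+\tau}v\,dt'=V_c\tau+\frac bh\big(\hat J(t+\tau)-\hat J(t)\big).$$

Choose $\tau$ with $|V_c|\tau>2M+2bM'/h+1$. If $|\eta|\le\delta$ on $[t,t+\tau]$, the heading varies there by at most $(2a+cM'\tau)\delta$. For a small fixed $\delta$, the displacement would then exceed $2M$. So the vehicle has left the disc once $|\chi|\le\delta$ has held for a period of length $j=\lceil\tau/\varepsilon\rceil$.

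Start a trial when $|\chi|\le\delta/2$, and end it when $|\chi|=\delta$ or after time $j$. The Markov property at integer times shows that a trial lasts the full time with probability at least $\pi_0^j$, for some $\pi_0>0$. The pauses between trials have bounded mean. Thus the first full trial ends at a time with mean at most $Cj\pi_0^{-j}$. By Markov's inequality and the Borel–Cantelli lemma, this time is almost surely at most $(2/\pi_0)^j$ for all large $j$. ∎

The radius (10) grows linearly in $V_c$. Most trajectories stay much closer on average.

**Theorem 2.** *Let Assumption 1 hold and let $k>\beta$, that is, $cRI_2>bm_1$. There are $V_1,c_1,c_2>0$, independent of $V_c$, with the following property. For $V_c\ge V_1$ and compact $K\subset\mathcal D_0$ there is $t_0$ such that, on an exponential horizon and for $t\ge t_0$,*

$$c_1V_c\le\frac1t\int_0^t|p(t')|^2\,dt'\le c_2V_c.\tag{12}$$

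*The lower bound holds for all $X(0)\in K$. The upper bound holds outside a subset of $K$ of Lebesgue measure at most $e^{-t}$, which may depend on $t$, $\varepsilon$ and the noise.*

*Proof.* In this proof $C$ and $c_0$ are positive constants independent of $V$ and $K$. For large $V$ we have $s=0$ in the proof of Theorem 1, so $w>0$ on $\mathcal U$. Put

$$M=2V+\beta(f^*-\hat J)=V+w+\beta(f^*-F).$$

Then $\dot M=-h(w-V)$, and $M\ge|p|^2/C$ by (8). For large $V$, (7) and (8) give

$$\dot w\ge(\beta G_u-h)w+c_0\big(V+\beta(f^*-F)\big)=(\beta G_u-h-c_0)w+c_0M.$$

By convexity, $1/w\ge1/V-(w-V)/V^2$. Thus $M/w\ge M/V+M\dot M/(hV^2)$. With $U_1=\ln w-c_0M^2/(2hV^2)$ and Lemma 1, we obtain

$$\frac{c_0M}V\le h+c_0-\beta G_u+\dot U_1\le C+\frac\beta{k-\beta}\operatorname{div}\bar{\mathcal F}+\nabla U_1\cdot\bar{\mathcal F}.\tag{13}$$

For $U_2=p\cdot u-\beta\hat J/h$, equation (6) gives

$$\nabla U_2\cdot\bar{\mathcal F}=V+\beta_1A+c\,(p\cdot n)T\ge V-C(1+|p|^2).\tag{14}$$

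Both inequalities hold pointwise on $\mathcal U$. Integrate them along the solution of (4). By Lemma 2(b), replacing $\bar{\mathcal F}$ by $\mathcal F$ changes each integral by at most $1+t$. The terms $\nabla U_i\cdot\mathcal F$ then integrate to differences of $U_i$. These are bounded, since $X$ stays in a compact set $K'\subset\mathcal U$. For large $t_0$, (14) now gives the lower bound.

Likewise, (13) gives the upper bound whenever $\int_0^t\operatorname{div}\mathcal F\,dt'\le2t$. For a fixed noise path, the time-$t$ map of (4) is injective, is $C^1$, and sends $K$ into $K'$. Liouville's formula gives

$$\int_K\exp\Big(\int_0^t\operatorname{div}\mathcal F\,dt'\Big)\,dX(0)\le\operatorname{vol}K'.$$

So the exceptional set has measure at most $e^{-2t}\operatorname{vol}K'$, which is at most $e^{-t}$ for large $t_0$. ∎

Suppose that $X(0)$ is independent of the noise and has a bounded density supported in $K$. Then, for each $t\in[t_0,e^{\kappa/\varepsilon}]$, (12) fails with probability $O(e^{-t}+e^{-\kappa/\varepsilon})$.

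### 3.3 Stability for Elliptical Level Sets

We now take the field of [1],

$$f(r)=f^*-\tfrac12r^THr,\qquad H=2\operatorname{diag}(q_r+2q_p,\ q_r-2q_p),\qquad q_r>2|q_p|.\tag{15}$$

Here $\mu$ and $L$ are the eigenvalues of $H$, and

$$H_{uu}=2q_r+4q_p\cos2\vartheta,\qquad H_{nn}=2q_r-4q_p\cos2\vartheta,\qquad H_{un}=-4q_p\sin2\vartheta.$$

Define the lengths

$$\begin{gathered}\ell_0=R\frac{m_3-m_1m_2}\sigma,\qquad\ell_1=R\frac{m_2}{m_1},\qquad\ell_2=R\frac{m_1-m_3}{1-m_2},\\ \ell_3=R\frac{2m_3-m_1}{m_2},\qquad\ell_4=R\frac{\mathsf E[\sin(2a\eta)\sin\eta]}{2I_2}>0,\end{gathered}$$

and put $\zeta_i=f_n(p+\ell_iu)=f_n(p)-\ell_iH_{un}$. Expanding $J$ gives the exact formulas

$$\begin{gathered}\Phi=m_1f(p)+Rm_2f_u(p)-\tfrac12R^2\big(m_3H_{uu}+(m_1-m_3)H_{nn}\big),\\ A=f_u(p)-\tfrac12\ell_0(H_{uu}-H_{nn}),\qquad\Phi_u=m_1\big(f_u(p)-\ell_1H_{uu}\big),\\ \Phi_n=m_1\zeta_1,\qquad bN=\beta_0\zeta_2,\qquad\Phi_\vartheta=m_1\ell_1\zeta_3,\qquad cT=k\zeta_4.\end{gathered}$$

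Thus $b\dot\Phi=b\Phi_uy+Q$, where $Q=\beta(\beta_0\zeta_1\zeta_2+k\ell_1\zeta_3\zeta_4)$. Since $\dot y=-h(y-V-\beta_1A)+b\dot\Phi$, the shifted mean speed $Y=y+y_0$ satisfies

$$\dot Y=(b\Phi_u-h)Y+P,\qquad P=h(y_0+V+B)+Q,\tag{16}$$

with

$$B=\beta_1(A-\Phi_u/m_1)=\beta_1\big(2q_r\ell_1+4q_p(\ell_1-\ell_0)\cos2\vartheta\big).$$

The shift by $y_0$ removes the unbounded term $f_u(p)$ from $P$. From $\zeta_i\zeta_j\ge-(\zeta_i-\zeta_j)^2/4$ we get

$$Q\ge-\varpi H_{un}^2,\qquad\varpi=\frac\beta4\big[\beta_0(\ell_1-\ell_2)^2+k\ell_1(\ell_3-\ell_4)^2\big].$$

In our notation, the lower limit for local stability in [1] is

$$V_c^l(q)=-\frac1{m_1}\Big(y_0+\beta_1\big(2q_r\ell_1+4q(\ell_1-\ell_0)\big)\Big).$$

Set

$$V_c^\flat=\max\{V_c^l(q_p),V_c^l(-q_p)\},\qquad V_c^\sharp=\frac1{m_1}\max_\vartheta\Big(\frac\varpi hH_{un}^2-B-y_0\Big),$$

and let $\mathcal D_1=\{Y>0\}=\{\beta\hat J<b\Phi+V+y_0\}$. Like $\mathcal D_0$, this set contains every pose with all sufficiently low filter states.

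**Theorem 3.** *Consider the field (15), with arbitrary $a,g,b,c,h,R>0$.*

*(i) If $V_c>V_c^\sharp$, then $\mathcal D_1$ is captured with some finite radius.*

*(ii) If $V_c\le V_c^\flat$, then for every $\rho$ there is a pose that is not captured with radius $\rho$ for any initial filter state.*

*(iii) The two thresholds coincide if*

$$h\beta_1|\ell_1-\ell_0|\ge8\varpi|q_p|.\tag{17}$$

*(iv) For no choice of the parameters is the whole state space captured.*

*Proof.* (i) We have $P\ge hm_1(V_c-V_c^\sharp)>0$. Moreover, $P$ is a quadratic polynomial in $G_n$ with a positive constant leading coefficient and bounded other coefficients. Hence $P$ is comparable to $1+G_n^2$.

The function $E_0=Y-y_0\ln Y-b\Phi$ has compact sublevel sets in $\mathcal D_1$. Put $\Lambda=Y+(1+G_n^2)/Y\ge2$. By (16),

$$\dot E_0=h(2y_0+V+B)-hY-y_0P/Y\le C-\Lambda/C.$$

This does not yet control $G_u$, so we add the bounded function $E_1=\arctan(G_u)/(1+Y)$. We have

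$$\dot G_u=O(1+Y+G_n^2),\qquad b\Phi_u-h=\beta G_u+O(1),\qquad(1+Y)^2/Y\le2\Lambda.$$

Therefore

$$\dot E_1\le C\Lambda-\frac{\beta\,G_u\arctan G_u}{2\Lambda}.$$

For a small fixed $\delta>0$ and a larger $C$, it follows that

$$\frac d{dt}(E_0+\delta E_1)\le C-\frac1C\Big(\Lambda+\frac{G_u\arctan G_u}\Lambda\Big).$$

The right side is at most $-1$ outside a compact subset of $\mathcal D_1$. So a large sublevel set of $E_0+\delta E_1$ is compact and forward invariant, and absorbs each compact subset of $\mathcal D_1$ in finite time. It attracts $\mathcal D_1$, and Lemma 2(b) applies.

(ii) Take $\vartheta=0$ and $q=q_p$, or $\vartheta=\pi/2$ and $q=-q_p$. On the axis $p=xu$ all $\zeta_i$ vanish, so the axis is invariant for (6). There $P$ is the constant $P_0=hm_1(V_c-V_c^l(q))$. With $\lambda=2(q_r+2q)$,

$$\dot x=Y-y_0,\qquad\dot Y=-\beta\lambda(x-x_0)Y-\frac{P_0}{y_0}(Y-y_0),\qquad x_0=x_0(q)=\frac{V-4\beta_1\ell_0q}{\lambda\beta_1}.\tag{18}$$

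Choose the axis with $P_0\le0$. If $x$ is bounded, so is $\hat J$, and the solution exists for all positive times. If $Y\le0$ at some time, this persists, so $\dot x\le-y_0$ and $x$ is unbounded.

Hence a solution with bounded $x$ lies in $\{Y>0\}$, and so does its limit set. In that region,

$$E=\tfrac12\beta\lambda(x-x_0)^2+Y-y_0-y_0\ln(Y/y_0)\quad\text{satisfies}\quad\dot E=-\frac{P_0(Y-y_0)^2}{y_0Y}\ge0.$$

At a point of the limit set where $x$ is maximal, we have $Y=y_0$ and $E\ge E(0)$. Thus, whatever $\hat J(0)$ is, either $x$ is unbounded or

$$\limsup_{t\to\infty}|x(t)-x_0|\ge|x(0)-x_0|.$$

By Lemma 2(a), a capture estimate would pass to the average solution. This is impossible if $|x(0)-x_0|>\rho+|x_0|$.

(iii) The expression maximized in $V_c^\sharp$ is a concave quadratic in $\cos2\vartheta$. Under (17) it is monotone on $[-1,1]$. Its values at the endpoints are $m_1V_c^l(\pm q_p)$.

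(iv) By (ii) we may assume $P_0>0$ in (18). The region $Y<-y_0$, $x<x_0-2P_0/(\beta\lambda y_0)$ is then forward invariant, and $x$ is unbounded along its solutions. Apply Lemma 2(a) again. ∎

Under (17), global seeking is therefore possible if and only if $V_c>V_c^\flat$. Condition (17) holds for every circular field. If $\ell_1\ne\ell_0$, it also holds for large $h$, for small $R$, or for small $|q_p|$. Direct substitution shows that (17) and $V_c>V_c^\flat$ hold for all elliptical parameter sets simulated in [1], including the one with large bias.

The equilibrium of (18) on the major axis lies in $\mathcal D_0$, at distance $|V|/(\mu\beta_1)+O(R)$ from the source. Also $V_c^\flat=-hR\sigma/m_1^2+O(R^2)$. These two facts prove the optimality claims made after Theorem 1.

We next identify where the vehicle ends up. The number $\gamma_3=4(1-m_2)I_2(\ell_4-\ell_2)/R$ depends only on $a$ and $g$, and equals the constant of that name in [1]. The limiting distance in the main theorem of [1] is

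$$r_\star=\big|x_0(-|q_p|\operatorname{sgn}\gamma_3)\big|.$$

**Theorem 4.** *Fix $a,g,b,c,h$ and a field (15) with $q_p\gamma_3\ne0$. There is $\varsigma>0$ such that, if $R\le\varsigma$ and $|V_c|\le\varsigma R$, the vehicle settles at distance $r_\star$ on $\mathcal D_0\setminus\mathcal N$, where $\mathcal N$ is a closed set of measure zero.*

*Proof.* For small $\varsigma$, Theorem 1 applies with $\rho=O(\varsigma)$. By its proof, every average solution from $\mathcal D_0$ is bounded and eventually stays in $\{|p|<\rho\}$. We work in that region, with constants independent of $R$ and $V_c$. Put

$$\tilde p=p+\ell_4u,\qquad\beta_3=\beta_0+k\ell_4,\qquad\gamma=\beta_0(\ell_4-\ell_2),$$

$$x=V+\beta_1A,\qquad\nu=\beta_3\zeta_4+\gamma H_{un},\qquad\mathbf v=xu+\nu n.$$

Then $(x,\nu,z,\vartheta)$ are global coordinates, and (6) gives

$$\begin{aligned}\dot{\tilde p}&=\mathbf v+\beta zu,&\dot\vartheta&=(k/\beta_3)(\nu-\gamma H_{un}),\\ \dot x/\beta_1&=-u^TH\dot{\tilde p}+O(\varsigma)\dot\vartheta,\qquad&\dot\nu/\beta_3&=-n^TH\dot{\tilde p}+O(\varsigma)\dot\vartheta,\end{aligned}\tag{19}$$

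together with $\dot z=-hz+O(\varsigma)(|\dot{\tilde p}|+|\dot\vartheta|)$. The ratio $\alpha_0=\beta_0/k$ does not depend on $R$, and

$$\frac\gamma2\dot H_{uu}=\gamma H_{un}\dot\vartheta=\nu\dot\vartheta-\frac{\beta_3}k\dot\vartheta^2\le\frac{\nu^2}{2\alpha_0}-\frac{\alpha_0}2\dot\vartheta^2.$$

Consider

$$E=\frac{x^2}{2\beta_1}+\frac{\nu^2}{2\beta_3}+\frac{\beta^2L}{2h}z^2+\frac{\mu\alpha_0\gamma}4H_{uu}.$$

Using $|\beta z\,\mathbf v^THu|\le\frac12\mathbf v^TH\mathbf v+\frac12\beta^2Lz^2$, we find

$$\dot E\le-\frac\mu4|\mathbf v|^2-\frac{\beta^2L}2z^2-\frac{\mu\alpha_0^2}4\dot\vartheta^2+O(\varsigma)\big(|\mathbf v|^2+z^2+\dot\vartheta^2\big).$$

For small $\varsigma$ the last term is absorbed. By LaSalle's principle, every solution converges to one of the four equilibria $x=\nu=z=H_{un}=0$.

Each of these is a nondegenerate critical point of $E$, and near it $\dot E$ is at most a negative multiple of the squared distance. By the inertia theorem for the Lyapunov inequality, the equilibria are hyperbolic. The two that minimize $\gamma H_{uu}$ are sinks, at distance $r_\star$ from the source. The other two are saddles, whose stable manifolds have measure zero.

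Let $\mathcal N$ be the complement in $\mathcal D_0$ of the open basin of the sinks. Convergence is uniformly exponential on compact subsets of this basin, so Lemma 2(b) gives the claim. ∎

### 3.4 Stability for Circular Level Sets

For $q_p=0$ no smallness condition is needed. Let $\lambda=2q_r$. The two thresholds of the local theory in [1] are $\bar V_c^l=V_c^l(0)$ and $\bar V_c^u=\lambda\beta_0\beta_1/(km_1)$.

**Theorem 5.** *Let $q_p=0$, and let $a,g,b,c,h,R>0$ be arbitrary.*

*(i) If $\bar V_c^l<V_c<\bar V_c^u$, the vehicle settles at distance $|V|/(\lambda\beta_1)$ on $\mathcal D_1$.*

*(ii) If $V_c>\bar V_c^u$, the vehicle settles at distance*

$$\Big(\frac V{k\lambda}+\frac{\beta_0(\beta_0-\beta_1)}{k^2}\Big)^{1/2}$$

*on $\mathcal D_1\cap\{p\cdot n\ne0\}$.*

*Proof.* See Appendix B. ∎

In case (i) the average vehicle comes to rest, and in case (ii) it revolves around the source. By Theorem 3(ii), global seeking fails for $V_c\le\bar V_c^l$. The resting case extends to nearly circular fields.

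**Corollary 2.** *Fix $a,g,b,c,h,R,q_r>0$ with $\gamma_3\ne0$, and fix $V_c\in(\bar V_c^l,\bar V_c^u)$. For all sufficiently small $q_p\ne0$, the vehicle settles at distance $r_\star$ on an open subset of $\mathcal D_1$ of full measure.*

*Proof.* Use the coordinates $(p,\vartheta,Y)$. The estimates in Theorem 3(i) are uniform for small $q_p$, so one compact set absorbs $\mathcal D_1$ for all these fields. For $q_p=0$, Appendix B shows that this set is attracted to a circle of equilibria whose normal linearization is Hurwitz.

A compact normally attracting invariant manifold persists under $C^1$-small perturbations and attracts a fixed neighborhood [16]. By continuous dependence on $q_p$, the perturbed circle attracts $\mathcal D_1$.

By (19), the equilibria are the four points on the axes, and they must lie on this circle. At each of them the linearization splits into two blocks. The axial block is Hurwitz by (18), since $P_0>0$. The block in $(\nu,\vartheta)$ has negative trace for small $q_p$, and by (19) its determinant is $k\gamma H_{nn}(H_{nn}-H_{uu})$. So the two minimizers of $\gamma H_{uu}$ are sinks, and the other two equilibria are saddles that repel along the circle.

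Every point of the circle other than a saddle therefore tends to a sink. It follows that each limit set is a single equilibrium. We conclude as in Theorem 4. ∎

## 4 Conclusion

The stochastic seeker of [1] works from every pose, for non-quadratic fields and for arbitrarily large bias, provided its filter is started low enough. A restriction on the filter state is necessary, and for nonzero bias the exponential order of the horizon is best possible.

Three questions remain open. We do not know the exact threshold on $V_c$ when (17) fails, although it lies between $V_c^\flat$ and $V_c^\sharp$. We do not know whether the upper bound in Theorem 2 holds for $k\le\beta$. Finally, outside the ranges of Theorem 4 and Corollary 2, we bound the limiting motion in a noncircular field but do not classify it.

## Appendix A. Proof of Lemma 2

We prove (b) first. Shrink $\delta$ and enlarge $K$ so that $K$ contains the closed $\delta$-neighborhood of $\mathcal A$. Choose $t_1>0$ such that all average solutions from $K$ are within $\delta/2$ of $\mathcal A$ for $t\ge t_1$. Choose $\delta'\le\delta/2$ such that the closed $\delta'$-neighborhood $K'$ of these solutions is a compact subset of $\mathcal U$.

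Add the components of $\mathcal F$ to the functions $\phi$, and let $\Lambda$ be a common bound and Lipschitz constant on $K'\times\mathbb R$. Fix a small $\tau>0$ and a finite $\tau$-net of $K'$.

*Concentration.* We use the Gaussian concentration inequality [17]. If a functional $Z$ of $W$ changes by at most $\lambda_0\|\dot w_0\|_{L^2}$ under every Cameron–Martin shift $w_0$, then $\mathbb P(|Z-\mathbb EZ|\ge r)\le2e^{-r^2/(2\lambda_0^2)}$.

For a net point $X_0$ and integers $i\ge0$, $j\ge1$, take

$$Z=\frac1j\int_{ij}^{(i+1)j}\phi(X_0,\chi(t))\,dt.$$

A shift $w_0$ changes $\chi$ by the convolution of $ge^{-t}$ with $\dot w_0$, whose $L^2$ norm is at most $g\|\dot w_0\|_{L^2}$. So we may take $\lambda_0=\Lambda g/\sqrt j$. Coupling $\chi$ with a stationary solution gives

$$|\mathbb EZ-(\mathsf E\phi)(X_0)|\le\Lambda(|\chi(0)|+g)/j.$$

Put $\kappa_1=\tau^2/(16\Lambda^2g^2)$. Let $\Omega_j$ be the event that $|Z-(\mathsf E\phi)(X_0)|\le\tau$ for all $\phi$, all net points and all $i\le e^{\kappa_1j}$. A union bound with $r=\tau/2$ gives $\mathbb P(\Omega_j^c)\le Ce^{-\kappa_1j}$.

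Let $j_*$ be the last $j$ for which $\Omega_j$ fails, or $0$ if there is none. Then $\varepsilon_*=\tau/(j_*+1)$ satisfies $\mathbb P(\varepsilon_*\le\varepsilon)\le C'e^{-\kappa_1\tau/\varepsilon}$.

*Pathwise estimate.* Let $\varepsilon<\varepsilon_*$ and $j=\lfloor\tau/\varepsilon\rfloor$, so that $\Omega_j$ holds. Divide time into windows of length $\varepsilon j\in[\tau/2,\tau]$. While $X\in K'$, it stays within $C\tau$ of one net point during each window. Summing over the full windows and at most two partial ones gives

$$\Big|\int_t^{t'}\big(\phi(X,\eta)-(\mathsf E\phi)(X)\big)\,dt''\Big|\le C\tau(1+t'-t),\qquad t\le t'\le\tfrac\tau2e^{\kappa_1j},\tag{A.1}$$

with $C$ independent of $\tau$.

Suppose that $X(t)\in K$. By (A.1) and Gronwall's inequality, on $[t,t+2t_1]$ the state differs from the average solution starting at $X(t)$ by at most $C\tau(1+2t_1)e^{2Ct_1}$, as long as it remains in $K'$. Choose $\tau$ so that this is less than $\delta'$. Then $X$ cannot leave $K'$ during this interval. On $[t+t_1,t+2t_1]$ it is within $\delta$ of $\mathcal A$, hence in $K$.

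Iterating at $t=0,t_1,2t_1,\dots$ proves all claims up to time $\frac\tau2e^{\kappa_1j}-2t_1$. This exceeds $e^{\kappa/\varepsilon}$ for $\kappa=\kappa_1\tau/2$, once $\varepsilon_*$ is capped by a small deterministic constant. This proves (b).

For (a), let $K'$ be a compact neighborhood of the given piece of $\bar X$, and use the same Gronwall estimate along a sequence $\tau\to0$. ∎

## Appendix B. Proof of Theorem 5

Put $x=f_u(p)+\lambda\beta_0/k$, $\zeta=f_n(p)$ and $\alpha=\beta(\beta_0/k+\ell_1)$. By (6) and (16),

$$\dot x=-\lambda(Y-y_0)+k\zeta^2,\qquad\dot\zeta=-kx\zeta,\qquad\dot Y=(\beta x-h-\lambda\alpha)Y+P_0+\alpha k\zeta^2,\tag{B.1}$$

where $P_0=hm_1(V_c-\bar V_c^l)>0$. Using $\beta y_0=h\beta_1$, one finds

$$P_0-y_0(h+\lambda\alpha)=hm_1(V_c-\bar V_c^u).$$

Hence (B.1) has the equilibria $(x_e,\pm\zeta_e,Y_e)$, where

$$\beta x_e=(h+\lambda\alpha-P_0/y_0)_+,\qquad Y_e=y_0+m_1(V_c-\bar V_c^u)_+,\qquad k\zeta_e^2=\lambda(Y_e-y_0).$$

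In case (i), $x_e>0$ and $\zeta_e=0$. In case (ii), $x_e=0$ and $\zeta_e>0$. Since $\lambda^2|p|^2=(x-\lambda\beta_0/k)^2+\zeta^2$, these equilibria give the stated distances.

Write $\tilde x=x-x_e$ and $\tilde Y=Y-Y_e$, and set

$$h'=\min\{h,\ P_0/y_0\}>0,\qquad\alpha'=\min\{\alpha,\ (P_0/y_0-h')/\lambda\}\ge0.$$

In both cases $0\le\lambda(\alpha-\alpha')\le\beta x_e$, and substitution shows that

$$\dot Y=\beta\tilde xY-h'\tilde Y+\alpha'\dot x+k(\alpha-\alpha')\zeta^2.$$

Define $Z=Y-\alpha'\tilde x+h'\alpha'/\beta$ and $Z_e=Y_e+h'\alpha'/\beta$. Then

$$\dot Z=(\beta\tilde x-h')Y+h'Y_e+k(\alpha-\alpha')\zeta^2.$$

By the proof of Theorem 3(i), solutions from $\mathcal D_1$ remain in compact subsets of $\{Y>0\}$. If $Y>0\ge Z$, then $\beta\tilde x>h'$, so $\dot Z\ge h'Y_e$. Every solution therefore enters $\{Z>0\}$ and stays there. In case (ii), $\zeta$ also stays nonzero.

On this region consider

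$$E=\tfrac12\tilde x^2+\tfrac12\zeta^2-\zeta_e^2\ln|\zeta|+\frac\lambda\beta(Z-Z_e\ln Z),$$

omitting the term $\zeta_e^2\ln|\zeta|$ in case (i). The first three terms have derivative $-\lambda\tilde x\tilde Y-kx_e\zeta^2$. For the last term, use $Z-Z_e=\tilde Y-\alpha'\tilde x$ and the identity

$$(\tilde Y-\alpha'\tilde x)(\beta\tilde xY-h'\tilde Y)-\beta Z\tilde x\tilde Y=-h'\tilde Y^2-\beta\alpha'Y_e\tilde x^2.$$

Together with $0\le\lambda(\alpha-\alpha')\le\beta x_e$, this yields

$$\dot E\le-\frac\lambda{\beta Z}\big(h'\tilde Y^2+\beta\alpha'Y_e\tilde x^2\big)-kx_e\min\{1,Z_e/Z\}\,\zeta^2.\tag{B.2}$$

In particular, $Z$ stays away from zero, and so does $\zeta$ in case (ii). We apply LaSalle's principle.

- In case (i), $\dot E\equiv0$ forces $\tilde Y\equiv\zeta\equiv0$, and the equation for $Y$ then gives $\tilde x=0$.
- In case (ii), $\alpha'=\alpha>0$, so $\dot E\equiv0$ forces $\tilde Y\equiv\tilde x\equiv0$. The equation for $x$ then gives $\zeta^2=\zeta_e^2$.

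Thus every solution under consideration converges to one of the stated equilibria.

At each of them, the quadratic part of $E$ is positive definite and satisfies the quadratic part of (B.2) along the linearized system. The same LaSalle argument shows that the linearization of (B.1) is Hurwitz. Convergence is therefore uniformly exponential on compact subsets of the basin. Apply Lemma 2(b), with $\mathcal A$ the set of states whose coordinates $(x,\zeta,Y)$ equal $(x_e,\pm\zeta_e,Y_e)$. ∎
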